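\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prq}{P_\omega}
\newcommand{\Eq}{E_\omega}

\begin{document}

\title{A short proof of the local limit theorem\\
for a transient walk in a frozen environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits a random walk on the integers which either stays put or
steps to the right, with probabilities depending on its position. Leskel\"a and
Stenlund showed that its probability mass function is asymptotically a Gaussian
density multiplied by a site-dependent and possibly unbounded factor. We give a
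short, self-contained proof of their theorem, based on one Fourier estimate and
Chebyshev's inequality. The proof also removes the third moment condition and
all logarithmic factors from the hypotheses.
\end{abstract}

\section{Introduction}

\subsection{A walk in a frozen environment}

Consider a particle on $\Z_+=\{0,1,\dots\}$ which at each time step moves from
its current site $k$ to $k+1$ with probability $\omega_k$, and otherwise waits.
This walk describes the cell occupied by a chaotic trajectory in a chain of
expanding piecewise affine maps, when the initial point is uniformly distributed
in the first cell. Leskel\"a and Stenlund \cite[Theorem~2.4]{LS} proved that, in
a regular environment $\omega=(\omega_k)$, the probability of finding the
particle at site $k$ at time $n$ is a constant multiple of $\omega_k^{-1}$ times
a Gaussian density, up to an error $o(n^{-1/2})$ which is uniform in $k$.

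The difficulty is that $\omega_k^{-1}$ may be unbounded, and so it magnifies the
error of every Gaussian approximation. The proof in \cite{LS} starts from a
quantitative local limit theorem of Petrov \cite[Theorem~VII.5]{Petrov}. It then
passes through three successive Gaussian densities, with a separate central
estimate and tail estimate for each \cite[Lemmas~3.2--3.6]{LS}.

\subsection{Summary of main results}

We prove the same conclusion under weaker hypotheses (Theorem~\ref{thm:LLT}),
without quoting any limit theorem. Two observations shorten the argument.

First, a direct computation gives a local approximation for sums of geometric
random variables whose error depends only on the total variance and on the
largest mean of a summand (Lemma~\ref{lem:Fourier}). This replaces both Petrov's
theorem and the verification of its hypotheses.

Second, although the hypotheses appear to let $\omega_k^{-1}$ grow almost like
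$k^{1/2}$, together they force $M=\max_{j\le n}\omega_j^{-1}$ to be
$o(n^{1/4})$. Hence there is a length $r$ with $n^{3/4}\ll r\ll n/M$. Within
distance $r$ of the center, a single comparison of Gaussian densities is accurate
enough to be multiplied by $M$. Beyond distance $r$, Chebyshev's inequality shows
that the \emph{total} mass of the walk is $o(n^{-1/2})$, so no local estimate for
the walk is needed there.

\subsection{Related work}

The reduction to hitting times, including the identity \eqref{eq:Flux} below, is
taken from \cite{LS}. That paper also notes that the moving average condition
bounds individual mean sojourn times, and it applies Chebyshev's inequality to
the hitting times of sites $k\le\epsilon n$. Dolgopyat and Goldsheid use the
hitting time strategy for walks which may step backwards, in elliptic i.i.d.\
environments on $\Z$ \cite{DG13} and on a strip \cite{DG19}. The latter paper
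treats sites within $O(\sqrt n)$ of the center and relies on the local limit
theorem of Davis and McDonald \cite{DM}. Stenlund \cite{Stenlund} handles balanced
environments using a Nash inequality, and Lepp\"anen \cite{Leppanen} studies an
intermittent variant of the model, where the approximation is a weighted sum of
Gaussian densities. We know of no earlier simplification of the proof in
\cite{LS}.

The method behind Lemma~\ref{lem:Fourier}, splitting a Fourier integral into low
and high frequencies, is classical \cite[Chapter~VII]{Petrov}. So is the compound
Poisson form of the geometric law \cite[Chapter~XII]{Feller}. Czudek and Dolgopyat
\cite[Appendix~A]{CD} carry out a related computation for sums of geometric
variables with parameters bounded away from $0$ and $1$. Like them, we control
high frequencies through the explicit modulus of the characteristic function.

\subsection{Organization of the paper}

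Section~\ref{sec:Main} states the theorem and compares its hypotheses with the
original ones. Section~\ref{sec:Proofs} contains the complete proof, and
Section~\ref{sec:Conclusions} some closing comments.

\section{Main result}
\label{sec:Main}

Fix $\omega\in(0,1)^{\Z_+}$. Under $\prq$, let $(X_n)$ be the Markov chain with
$X_0=0$ which moves from $k$ to $k+1$ with probability $\omega_k$ and stays at $k$
with probability $1-\omega_k$. Put
\[
 \mu_k=\sum_{j=0}^{k-1}\omega_j^{-1},\qquad
 \sigma_k^2=\sum_{j=0}^{k-1}(1-\omega_j)\omega_j^{-2},\qquad
 k_n=\min\{k\ge0:\mu_k\ge n\}.
\]
We assume that there are constants $0\le\lambda<1/2$, $\mu>1$ and $\sigma>0$ such
that, as $k\to\infty$,
\begin{gather}
 \label{eq:Growth}
 \omega_k^{-1}=O(k^\lambda),\\
 \label{eq:Averages}
 \mu_k=\mu k+o(k^{1-\lambda}),\qquad
 \sigma_k^2=\sigma^2k+o(k^{1-\lambda}),\\
 \label{eq:Moving}
 \max_{1\le j\le\sqrt k}|\mu_{k+j}-\mu_k-\mu j|=o(k^{1/2-\lambda}).
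\end{gather}

\begin{thm}[Local limit theorem]
\label{thm:LLT}
Assume \eqref{eq:Growth}--\eqref{eq:Moving}, and let
$\tilde\sigma^2=\sigma^2/\mu^3$. Then, as $n\to\infty$,
\[
 \sup_{k\ge0}\left|\,\prq(X_n=k)-\frac{\omega_k^{-1}}{\mu}\cdot
 \frac{1}{\sqrt{2\pi\tilde\sigma^2n}}\,
 e^{-\frac{(k-k_n)^2}{2\tilde\sigma^2n}}\right|=o(n^{-1/2}).
\]
\end{thm}

\begin{remark}
Theorem~2.4 of \cite{LS} has the same conclusion. It assumes \eqref{eq:Growth}
together with
\begin{itemize}
 \item condition \eqref{eq:Averages} with the smaller errors
 $o(k^{1-\lambda}(\log k)^{-1/2})$;
 \item condition \eqref{eq:Moving} over the range $|j|\le u\,b(k)$ for every
 $u>0$, where $b(k)=(k\log k)^{1/2}$, or $b(k)=k^{1/2}$ if $\lambda=0$;
 \item the third moment condition $\sum_{j<k}\omega_j^{-3}=O(k)$.
\end{itemize}
Thus Theorem~\ref{thm:LLT} contains that result, including its variant for
$\lambda=0$. The inclusion is strict: the environment
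$\omega_k^{-1}=2+(\log(k+2))^{-1/4}$ satisfies
\eqref{eq:Growth}--\eqref{eq:Moving} with $\lambda=0$, but fails the first
condition in the list for every $\lambda$.
\end{remark}

\section{Proofs}
\label{sec:Proofs}

We first express the law of the walk through its hitting times, then approximate
the law of a hitting time, and finally prove the theorem. Throughout,
$\varphi(x)=(2\pi)^{-1/2}e^{-x^2/2}$.

\subsection{Hitting times of the walk}

Let $T_k=\min\{n\ge0:X_n=k\}$. The sojourn times $T_{j+1}-T_j$ are independent and
geometric on $\{1,2,\dots\}$ with parameters $\omega_j$, so $T_k$ has mean $\mu_k$
and variance $\sigma_k^2$. The event $T_{k+1}=n+1$ occurs exactly when $X_n=k$ and
the next step is to the right. Therefore
\begin{equation}
 \label{eq:Flux}
 \prq(X_n=k)=\omega_k^{-1}\,\prq(T_{k+1}=n+1).
\end{equation}

\subsection{A local estimate for the hitting times}

The following bound holds in every environment.

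\begin{lem}
\label{lem:Fourier}
If $k\ge1$ and $M\ge\max_{j<k}\omega_j^{-1}$, then for all integers $n$,
\[
 \left|\,\prq(T_k=n)-\frac1{\sigma_k}\,
 \varphi\Bigl(\frac{n-\mu_k}{\sigma_k}\Bigr)\right|
 \le\frac{3M}{\sigma_k^2}+e^{-\sigma_k^2/(6M^2)}.
\]
\end{lem}

\begin{proof}
Write $q_j=1-\omega_j$ and $\psi(t)=\Eq e^{it(T_k-\mu_k)}$. Using
$-\log(1-z)=\sum_{\ell\ge1}z^\ell/\ell$ and
$\omega_j^{-1}-1=\sum_{\ell\ge1}q_j^\ell$, we get
\[
 \psi(t)=e^{-it\mu_k}\prod_{j<k}\frac{(1-q_j)e^{it}}{1-q_je^{it}}
 =\exp\Biggl(\sum_{j<k}\sum_{\ell\ge1}\frac{q_j^\ell}{\ell}
 \bigl(e^{i\ell t}-1-i\ell t\bigr)\Biggr).
\]
Now $|e^{iu}-1-iu+u^2/2|\le|u|^3/6$ for real $u$, and
\[
 \sum_{\ell\ge1}\ell q_j^\ell=\frac{q_j}{\omega_j^2},\qquad
 \sum_{\ell\ge1}\ell^2q_j^\ell=\frac{q_j(1+q_j)}{\omega_j^3}
 \le2M\frac{q_j}{\omega_j^2}.
\]
Hence $\psi(t)=e^{-\sigma_k^2t^2/2+R(t)}$ with $|R(t)|\le M\sigma_k^2|t|^3/3$.
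Since $|e^R-1|\le|R|e^{|R|}$, it follows for $|t|\le1/M$ that
\[
 |\psi(t)|\le e^{-\sigma_k^2t^2/6},\qquad
 \bigl|\psi(t)-e^{-\sigma_k^2t^2/2}\bigr|
 \le\tfrac13M\sigma_k^2|t|^3e^{-\sigma_k^2t^2/6}.
\]
By Fourier inversion, $2\pi$ times the quantity to be estimated is at most
\[
 \int_{|t|\le1/M}\bigl|\psi(t)-e^{-\sigma_k^2t^2/2}\bigr|\,dt
 +\int_{|t|>1/M}e^{-\sigma_k^2t^2/2}\,dt
 +\int_{1/M<|t|\le\pi}|\psi(t)|\,dt.
\]
The first integral is at most $12M/\sigma_k^2$, because
$\int_\R|t|^3e^{-ct^2}dt=c^{-2}$. The second is at most
$\int_\R M|t|e^{-\sigma_k^2t^2/2}dt=2M/\sigma_k^2$. Finally,
$|1-q_je^{it}|^2=1+q_j^2-2q_j\cos t$ shows that $|\psi|$ is even and decreases on
$[0,\pi]$, so the third is at most
$2\pi|\psi(1/M)|\le2\pi e^{-\sigma_k^2/(6M^2)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:LLT}}

Below $n$ is large, and all error terms are uniform over the values of $k$ under
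consideration. Put
\[
 M=\max_{j\le n}\omega_j^{-1},\qquad
 s=\sigma\sqrt{n/\mu},\qquad
 x=\frac{\mu(k-k_n)}{s}.
\]
Since $s=\mu\tilde\sigma\sqrt n$, the claim is that
\begin{equation}
 \label{eq:Goal}
 \prq(X_n=k)=\omega_k^{-1}\varphi(x)/s+o(n^{-1/2}).
\end{equation}

\emph{Choice of a window.}
By \eqref{eq:Growth} we have $1\le M=O(n^\lambda)$, so every $o(n^{-\lambda})$
term is also $o(1/M)$. Taking $j=1$ in \eqref{eq:Moving} gives
$M=o(n^{1/2-\lambda})$. The product of these two bounds on $M$ is
\begin{equation}
 \label{eq:M}
 M^2=o(\sqrt n).
\end{equation}
Consequently the integer $r=\lceil n^{7/8}M^{-1/2}\rceil$ satisfies
\begin{equation}
 \label{eq:r}
 n^{3/4}=o(r)\qquad\text{and}\qquad r=o(n/M).
\end{equation}
The definition of $k_n$ gives $k_n\le n$ and
\begin{equation}
 \label{eq:kn}
 \mu_{k_n-1}<n\le\mu_{k_n}\le n+M.
\end{equation}
So $k_n=n/\mu+o(n/M)$ by \eqref{eq:Averages} and \eqref{eq:M}. Using \eqref{eq:r}
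and \eqref{eq:Averages} once more, we obtain
\begin{equation}
 \label{eq:Window}
 k=n/\mu+o(n/M),\quad \sigma_{k+1}=s\,\bigl(1+o(1/M)\bigr)
 \qquad\text{for } |k-k_n|\le r.
\end{equation}
In particular, as $\mu>1$, all these sites $k$ lie in $[n/(2\mu),n]$.

\medskip
(i) \emph{Sites with $|k-k_n|\le r$.}
Cut the interval between $k_n$ and $k$ into $O(1+|x|)$ blocks $[\ell,\ell+j]$ with
integer endpoints and lengths $j\le\sqrt{n/(2\mu)}\le\sqrt\ell$. On each block,
\eqref{eq:Moving} gives
$\mu_{\ell+j}-\mu_\ell-\mu j=o(n^{1/2-\lambda})=o(s/M)$. Summing over the blocks,
\[
 \mu_k-\mu_{k_n}=sx+(1+|x|)\,o(s/M).
\]
By \eqref{eq:kn}, the left side differs from $\mu_{k+1}-(n+1)$ by at most $2M$,
which is $o(s/M)$ by \eqref{eq:M}. Together with \eqref{eq:Window}, this shows that
\[
 y:=\frac{\mu_{k+1}-(n+1)}{\sigma_{k+1}}=x+(1+|x|)\,o(1/M).
\]
Every $z$ between $x$ and $y$ therefore satisfies $1+|x|\le2(1+|z|)$. Because
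$(1+|z|)|\varphi'(z)|$ is bounded on $\R$, the mean value theorem yields
$\varphi(y)=\varphi(x)+o(1/M)$.

Now apply Lemma~\ref{lem:Fourier} to $T_{k+1}$. By \eqref{eq:M} and
\eqref{eq:Window}, its error is $O(M/n+e^{-\sqrt n})=o(n^{-1/2}/M)$, and
\[
 \prq(T_{k+1}=n+1)
 =\frac{\varphi(y)}{\sigma_{k+1}}+o(n^{-1/2}/M)
 =\frac{\varphi(x)}{s}+o(n^{-1/2}/M).
\]
Multiplying by $\omega_k^{-1}\le M$ and using \eqref{eq:Flux} proves
\eqref{eq:Goal} for these sites.

\medskip
(ii) \emph{Sites with $|k-k_n|>r$.}
Here we show that the probability and the Gaussian term in \eqref{eq:Goal} are
both $o(n^{-1/2})$. Let $a=k_n-r$ and $b=k_n+r$. The increments of $(\mu_j)$ exceed
$1$, so \eqref{eq:kn} shows that $n-\mu_a$ and $\mu_b-n$ are at least $r-1$. By
Chebyshev's inequality, \eqref{eq:Averages} and \eqref{eq:r},
\begin{align*}
 \prq(|X_n-k_n|>r)
 &\le\prq(T_a>n)+\prq(T_b\le n)\\
 &\le\frac{\sigma_a^2+\sigma_b^2}{(r-1)^2}=O(n/r^2)=o(n^{-1/2}).
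\end{align*}
For the Gaussian term, \eqref{eq:r} gives $|x|\ge n^{1/4}$, and hence
$k\le n+s|x|=O(x^4)$. Since $\omega_k^{-1}=O(1+k)$ by \eqref{eq:Growth}, we get
$\omega_k^{-1}\varphi(x)=O(x^4\varphi(x))=o(1)$. Dividing by $s$ completes the
proof. \qed

\section{Conclusions}
\label{sec:Conclusions}

The unbounded modulating factor can be handled through the largest mean sojourn
time $M$. The bound $M^2=o(\sqrt n)$, already implicit in the original hypotheses,
does two jobs. It makes the error $O(M/n)$ of the Fourier estimate negligible even
after multiplication by $M$, which is why no third moment condition is needed. It
also leaves room for a window wide enough for Chebyshev's inequality, which
replaces the tail estimates for the intermediate Gaussian densities of the
original proof.

\begin{thebibliography}{9}

\bibitem{CD}
K.~Czudek and D.~Dolgopyat.
The central limit theorem and rate of mixing for simple random walks on the
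circle. arXiv:2404.11700, 2024.

\bibitem{DM}
B.~Davis and D.~McDonald.
An elementary proof of the local central limit theorem.
\emph{J. Theoret. Probab.}, 8:693--701, 1995.

\bibitem{DG13}
D.~Dolgopyat and I.~Goldsheid.
Local limit theorems for random walks in a 1D random environment.
\emph{Arch. Math.}, 101:191--200, 2013.

\bibitem{DG19}
D.~Dolgopyat and I.~Goldsheid.
Local limit theorems for random walks in a random environment on a strip.
arXiv:1910.12961, 2019.

\bibitem{Feller}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~I.
Wiley, third edition, 1968.

\bibitem{Leppanen}
J.~Lepp\"anen.
A local limit theorem for a random walk in an intermittent dynamical environment.
arXiv:2509.15158, 2025.

\bibitem{LS}
L.~Leskel\"a and M.~Stenlund.
A local limit theorem for a transient chaotic walk in a frozen environment.
\emph{Stochastic Process. Appl.}, 121(12):2818--2838, 2011.
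Numbering refers to arXiv:1108.3925.

\bibitem{Petrov}
V.~V. Petrov.
\emph{Sums of Independent Random Variables}. Springer, 1975.

\bibitem{Stenlund}
M.~Stenlund.
A local limit theorem for random walks in balanced environments.
\emph{Electron. Commun. Probab.}, 18(19):1--13, 2013.

\end{thebibliography}

\end{document}
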